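# A short proof that uniformly discounted LTL has finite reward machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alur, Bastani, Jothimurugan, Perez, Somenzi and Trivedi proved that every discounted LTL formula with a single discount factor $\lambda$ is computed exactly by a finite reward machine. We give a short, self-contained proof, valid for every real $\lambda\in[0,1)$. The machine is defined by one equation. It is finite because sums of boundedly many signed powers of $1/\lambda$ cannot accumulate. For rational $\lambda$, the same argument gives a doubly exponential bound on the number of states, and doubly exponential growth is unavoidable.

## 1. The theorem

Fix a finite set $P$ of propositions, the alphabet $\Sigma=2^P$, and $\lambda\in[0,1)$. Uniformly discounted LTL formulas are given by

$$\varphi::=\bot\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid \mathbf X\varphi\mid\varphi\,\mathbf U\,\varphi\qquad(p\in P).$$

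This is the logic of [1], with the constant $\bot$ added for convenience. We write $|\varphi|$ for the number of nodes in the syntax tree of $\varphi$.

For $\rho=a_0a_1\ldots\in\Sigma^\omega$, let $\rho^i=a_ia_{i+1}\ldots$. The value $[\![\varphi,\rho]\!]\in[0,1]$ is defined by

$$
\begin{aligned}
[\![\bot,\rho]\!]&=0,\\
[\![p,\rho]\!]&=1\text{ if }p\in a_0,\text{ and }0\text{ otherwise},\\
[\![\neg\psi,\rho]\!]&=1-[\![\psi,\rho]\!],\\
[\![\psi\vee\chi,\rho]\!]&=\max\{[\![\psi,\rho]\!],[\![\chi,\rho]\!]\},\\
[\![\mathbf X\psi,\rho]\!]&=\lambda[\![\psi,\rho^1]\!],\\
[\![\psi\,\mathbf U\,\chi,\rho]\!]&=\sup_{i\ge0}\ \min\Big\{\lambda^i[\![\chi,\rho^i]\!],\ \min_{0\le j<i}\lambda^j[\![\psi,\rho^j]\!]\Big\}.
\end{aligned}
$$

A *reward machine* $\mathcal R=(Q,\delta,r,q_0,\lambda)$ has a finite state set $Q$, transitions $\delta:Q\times\Sigma\to Q$, rewards $r:Q\times\Sigma\to\mathbb R$, and an initial state $q_0$. Its value on $\rho$ is

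$$\mathcal R(\rho)=\sum_{t\ge0}\lambda^t\,r(q_t,a_t),\qquad\text{where } q_{t+1}=\delta(q_t,a_t).$$

**Theorem** (Alur et al. [1, Theorem 3 and Lemma 1]). *For every $\lambda\in[0,1)$ and every formula $\varphi$, one can construct a reward machine $\mathcal R$ with discount factor $\lambda$ such that $\mathcal R(\rho)=[\![\varphi,\rho]\!]$ for all $\rho\in\Sigma^\omega$. All its rewards lie in $[0,1-\lambda]$.*

As in [1], the construction uses exact arithmetic and comparisons in $\mathbb Q(\lambda)$. In particular, it is an ordinary algorithm when $\lambda$ is rational or algebraic.

## 2. Previous work and what is new

The logic is a variant of the discounted LTL of Almagor, Boker and Kupferman [2], who solved threshold model checking using alternating automata. The theorem does not follow from a general determinization result. Boker and Henzinger [4] showed that nondeterministic discounted-sum automata cannot always be determinized when $1/\lambda$ is a non-integral rational.

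To my knowledge, the only previous proof is that of [1]. It gives a separate machine construction for each connective. The states for $\mathbf U$ contain sets of sets of pairs, each consisting of a state and a real number. Three invariants are carried through the induction. One of them describes the rewards inside strongly connected components, and finiteness is derived from it by analysing the components at each stage. For $\mathbf U$ the finiteness argument is sketched by analogy with the simpler operators. No size bound is given.

**What is new.** The proof in Section 3 defines a single machine directly from $\varphi$. It uses no intermediate machines, no product or subset constructions, and no strongly connected components. It rests on one observation: after rescaling by $\lambda^{-n}$, the temporal operators create no new constants. Only negations and atoms do, and each contributes at most one power of $1/\lambda$.

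Section 4 is not needed for the theorem. It derives a size bound, which appears to be new. It also recovers the invariant of [1] on components, so that all of [1, Lemma 1] holds for our machine.

**Borrowed ideas.** Reading a letter by substituting the expansion laws of LTL is formula progression [3]. Treating subformulas as independent variables is familiar from [6]. Rescaling differences of discounted sums and discarding large ones is the gap technique of [4], also used in [1]. Lemma 1 below is related to the observation in [2] that thresholds change only on passing to a smaller subformula. Lemma 2 is an elementary fact in the spirit of gap arguments for sparse polynomials [8], and I claim no novelty for it.

## 3. Proof of the theorem

### 3.1 Reading one letter

Let $C$ consist of $\bot$ and the subformulas of $\varphi$. Let $K=[0,1]^C$, with the maximum norm, and let $o=(\frac12,\dots,\frac12)$ be its centre. Each infinite word $\rho$ gives a point $v(\rho)=([\![\psi,\rho]\!])_{\psi\in C}$ of $K$.

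For $a\in\Sigma$, define $T_a:K\to K$ by computing $y=T_a(x)$ from smaller formulas to larger ones:

$$
\begin{aligned}
y_\bot&=\lambda x_\bot, &
y_p&=\begin{cases}1-\lambda x_\bot&\text{if }p\in a,\\ \lambda x_\bot&\text{if }p\notin a,\end{cases}\\
y_{\neg\psi}&=1-y_\psi, &
y_{\psi\vee\chi}&=\max\{y_\psi,y_\chi\},\\
y_{\mathbf X\psi}&=\lambda x_\psi, &
y_{\psi\mathbf U\chi}&=\max\{y_\chi,\min\{y_\psi,\lambda x_{\psi\mathbf U\chi}\}\}.
\end{aligned}
\tag{1}
$$

Then

$$v(a\rho)=T_a(v(\rho)).\tag{2}$$

For $\bot$ and $p$, this holds because $v(\rho)_\bot=0$. For $\mathbf U$, separate the term $i=0$ from the rest of the supremum. The other cases are the definitions.

If $\lambda=0$, each $T_a$ is constant. A one-state machine that pays $T_a(o)_\varphi$ on the letter $a$ then proves the theorem. From now on, assume $\lambda>0$ and put $\beta=1/\lambda>1$.

For $w=a_0\ldots a_{n-1}$, let $T_w=T_{a_0}\circ\cdots\circ T_{a_{n-1}}$, with $T_\varepsilon$ the identity. Define the rescaled functions

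$$g^w_\psi:K\to\mathbb R,\qquad g^w_\psi(x)=\beta^{n}\,T_w(x)_\psi .$$

### 3.2 Three lemmas

Let $S_d$ be the set of sums of at most $d$ numbers of the form $\pm\beta^k$, with integers $k\ge0$. Repetitions are allowed, and the empty sum is $0$.

Let $L_d$ be the set of functions $K\to\mathbb R$ built by finitely many minima and maxima from the *terms*

$$x\mapsto s\pm x_\psi\qquad(s\in S_d,\ \psi\in C).$$

Clearly $L_d\subseteq L_{d+1}$, and every member of $L_d$ is 1-Lipschitz. Adding a constant commutes with min and max, and a change of sign exchanges them. Hence

$$f\in L_d,\quad s\in S_e\quad\Longrightarrow\quad s\pm f\in L_{d+e}.\tag{3}$$

**Lemma 1.** *For all $w\in\Sigma^*$ and $\psi\in C$, we have $g^w_\psi\in L_{|\psi|}$.*

*Proof.* Use induction on $n=|w|$ and, for fixed $n$, on the formula. For $n=0$ we have $g^\varepsilon_\psi=x_\psi$. For $w=au$, multiplying (1) by $\beta^n$ gives

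$$
\begin{aligned}
g^w_\bot&=x_\bot, & g^w_p&\in\{\beta^n-x_\bot,\ x_\bot\},\\
g^w_{\neg\psi}&=\beta^n-g^w_\psi, & g^w_{\psi\vee\chi}&=\max\{g^w_\psi,g^w_\chi\},\\
g^w_{\mathbf X\psi}&=g^u_\psi, & g^w_{\psi\mathbf U\chi}&=\max\{g^w_\chi,\min\{g^w_\psi,g^u_{\psi\mathbf U\chi}\}\}.
\end{aligned}
$$

The first two functions lie in $L_1$. By (3), negation raises the index $d$ by at most one. The remaining three cases do not raise it. ∎

**Lemma 2.** *For all $d$ and $M$, the set $S_d\cap[-M,M]$ is finite.*

*Proof.* Use induction on $d$, starting from $S_0=\{0\}$. Given a nonzero $s\in S_d\cap[-M,M]$, factor out its smallest power:

$$s=\beta^k(\pm1+s'),\qquad k\ge0,\quad s'\in S_{d-1}.$$

Then $|s'|\le M+1$, so the bracket has finitely many possible values. Each is nonzero, so each allows only finitely many $k$ with $|s|\le M$. ∎

**Lemma 3.** *Only finitely many members of $L_d$ take all their values in $[0,1]$.*

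*Proof.* The map $\kappa(z)=\max\{0,\min\{1,z\}\}$ is nondecreasing, so it commutes with min and max. If $f\in L_d$ has values in $[0,1]$, then $f=\kappa\circ f$ is therefore a min–max combination of the functions $\kappa(s\pm x_\psi)$ with $s\in S_d$.

For $|s|\ge2$, such a function is the constant $0$ or $1$. So by Lemma 2 these functions form a finite set. By distributivity, $f$ is a maximum of minima of subsets of this set, which leaves finitely many possibilities. ∎

### 3.3 The machine

**States.** Shift each $g^w_\varphi$ so that its value at the centre is $\frac12$:

$$h_w=g^w_\varphi-g^w_\varphi(o)+\tfrac12,\qquad Q=\{h_w:w\in\Sigma^*\},\qquad q_0=h_\varepsilon=x_\varphi.$$

A min–max combination agrees at each point with one of its terms. By Lemma 1, therefore, $g^w_\varphi(o)=s\pm\frac12$ for some $s\in S_{|\varphi|}$. The shift is thus $-s$ or $1-s$, and (3) gives $h_w\in L_{2|\varphi|+1}$.

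Since $h_w$ is 1-Lipschitz and $h_w(o)=\frac12$, its values lie in $[0,1]$. By Lemma 3, **$Q$ is finite**.

**Transitions and rewards.** By definition, $g^w_\varphi\circ T_a=\lambda g^{wa}_\varphi$. Hence $h_w\circ T_a-\lambda h_{wa}$ is a constant function. Evaluating at $o$ shows that the constant is $h_w(T_a(o))-\lambda/2$. So if we define $r$ and $\delta$ by

$$\boxed{\,q\circ T_a=r(q,a)+\lambda\,\delta(q,a),\qquad r(q,a)=q(T_a(o))-\lambda/2,\,}\tag{4}$$

then $\delta(h_w,a)=h_{wa}\in Q$.

**Correctness.** Let $q_0,q_1,\ldots$ be the run on $\rho=a_0a_1\ldots$. By (2) and (4),

$$q_t(v(\rho^t))=r(q_t,a_t)+\lambda\,q_{t+1}(v(\rho^{t+1})).$$

Since $q_0(v(\rho))=[\![\varphi,\rho]\!]$, iteration gives

$$[\![\varphi,\rho]\!]=\sum_{t<n}\lambda^t r(q_t,a_t)+\lambda^n q_n(v(\rho^n)).$$

The last term lies in $[0,\lambda^n]$. Letting $n\to\infty$ gives $[\![\varphi,\rho]\!]=\mathcal R(\rho)$.

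**Range of the rewards.** By (1), every coordinate of $T_a(o)$ is $\lambda/2$ or $1-\lambda/2$. Thus $T_a(o)$ is at distance $(1-\lambda)/2$ from $o$. As $q$ is 1-Lipschitz and $q(o)=\frac12$, we get $q(T_a(o))\in[\lambda/2,\,1-\lambda/2]$. This says that $0\le r(q,a)\le1-\lambda$.

**Effectiveness.** Start from $x_\varphi$ and apply (4) until no new function appears, storing states as min–max expressions in affine functions. This terminates because $Q$ is finite.

Equality of two states is decidable. Write $q=\max_i\min_k A_{ik}$ and $q'=\min_j\max_l B_{jl}$ with $A_{ik},B_{jl}$ affine. Then $q$ exceeds $q'$ somewhere exactly when, for some $i$ and $j$, the linear system

$$x\in K,\qquad A_{ik}(x)>B_{jl}(x)\quad\text{for all }k,l$$

has a solution. Fourier–Motzkin elimination decides this, and likewise with $q$ and $q'$ exchanged.

This completes the proof of the theorem. ∎

**Example.** Let $\varphi=(\neg\bot)\,\mathbf U\,p$ ("eventually $p$") and $\lambda\le\frac12$. The states are $x_\varphi$, $\max\{x_\bot,x_\varphi\}$ and $1-x_\bot$. On a letter without $p$, the first two states go to the second with reward $0$. Every other transition goes to the third state with reward $1-\lambda$.

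**Policies.** The synthesis result [1, Corollary 1] follows as it does there. The product of a finite labelled Markov decision process with $\mathcal R$ is a finite discounted-reward process. Such a process has a deterministic stationary policy that is optimal among all policies, and policy iteration finds one [9, Chapter 6]. This gives an optimal policy for $\varphi$ with memory $Q$.

## 4. Two complements

Throughout this section, $0<\lambda<1$.

### 4.1 The number of states

**Proposition 4.**

1. *If $\lambda=b/c$ with integers $0<b<c$, then the machine above has at most $2^{(c|\varphi|)^{O(|\varphi|^3)}}$ states. This is doubly exponential in the input length, even with $\lambda$ written in binary.*
2. *For every $\lambda$ and every $k\ge1$, there is a formula of size $O(k)$, over $k+1$ propositions, for which every reward machine has at least $2^{2^k}-1$ states.*

*Proof of 1.* We make Lemma 2 quantitative. Put $D=2|\varphi|+1$ and $H=(D+2)c^2$. We claim that for $0\le d\le D$, every $s\in S_d$ with $|s|\le D+2-d$ is a sum of at most $d$ signed powers of $\beta$ with exponents below $H^d$.

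The claim is trivial for $s=0$, which covers $d=0$. Otherwise write $s=\beta^k(\pm1+s')$ as in Lemma 2. By induction, $s'$ can be written with at most $d-1$ summands and exponents below $E=H^{d-1}$. The bracket is then a nonzero integer multiple of $b^{-E}$, so $\beta^k\le(D+2)b^E$. Since $\ln\beta\ge1-\lambda\ge1/c$,

$$k+E\le cE\big(1+\ln((D+2)b)\big)\le cE(D+2)b\le H^d.$$

All exponents in the resulting expression for $s$ are below $k+E$, which proves the claim.

It follows that $m=|S_D\cap[-2,2]|$ is at most $(2H^D+1)^D$. Since $\pm2\in S_D$, the proof of Lemma 3 writes each state as a maximum of minima of functions $\kappa(s\pm x_\psi)$ with $s\in S_D\cap[-2,2]$. Within one minimum, only the least $s$ matters for each of the $2|C|$ signed variables. So there are at most $(m+1)^{2|C|}$ minima, and

$$|Q|\le2^{(m+1)^{2|C|}}.$$

The bound follows from $|C|\le|\varphi|+1$.

*Proof of 2.* We adapt the classical set-membership example [5, 7]. Write $\mathbf F\psi$ for $(\neg\bot)\,\mathbf U\,\psi$, define $\wedge$ by De Morgan's law, and take

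$$\mathbf F\Big(\neg e\wedge\bigwedge_{i=1}^k\big((p_i\wedge\mathbf F(e\wedge p_i))\vee(\neg p_i\wedge\mathbf F(e\wedge\neg p_i))\big)\Big).$$

For each nonempty family $A$ of subsets of $\{p_1,\dots,p_k\}$, choose a word $w_A$ of length $N=2^k$ whose set of letters is $A$. For $\sigma\subseteq\{p_1,\dots,p_k\}$, the value of the formula on $w_A(\sigma\cup\{e\})^\omega$ is $\lambda^N$ if $\sigma\in A$, and $0$ otherwise.

If $w_A$ and $w_B$ lead a machine for this formula to the same state, then $\mathbf 1_A(\sigma)-\mathbf 1_B(\sigma)$ does not depend on $\sigma$. Both families are nonempty, so $A=B$. ∎

### 4.2 Rewards inside components

The following is invariant $I_2$ of [1, Lemma 1]. The other two invariants there are correctness and the range of the rewards, both proved above.

**Proposition 5.** *In each strongly connected component of our machine, the internal transitions either all have reward $0$ or all have reward $1-\lambda$.*

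*Proof.* Let $z_n(\psi,\rho)=T_w(o)_\psi$, where $w$ is the prefix of $\rho$ of length $n$. By (2) and Lemma 1,

$$\big|z_n(\psi,\rho)-[\![\psi,\rho]\!]\big|\le\lambda^n/2.\tag{5}$$

Call a convergent sequence $(z_n)$ *tight* if its distance from its limit is exactly $\lambda^n/2$ for all large $n$. Tightness is preserved by passing to $(1-z_n)$ or $(\lambda z_{n-1})$, and by termwise min and max.

We show by induction on $\psi$ that $z_n(\psi,\rho)$ is tight for every $\rho$. Since $z_n(\bot,\rho)=\lambda^n/2$, the closure properties settle every case except an until formula $\theta$.

- Suppose $[\![\theta,\rho]\!]=0$. For $0\le\eta\le\frac12$, each $T_a$ maps $[\eta,1-\eta]^C$ into $[\lambda\eta,1-\lambda\eta]^C$. Hence $z_n(\theta,\rho)\ge\lambda^n/2$, and equality holds in (5).
- Otherwise, choose $k\ge1$ with $\lambda^k<[\![\theta,\rho]\!]$. Unfolding the until rule $k$ times gives $z_n(\theta,\rho)=\max\{A_n,B_n\}$ for $n\ge k$. Here $A_n$ involves only the two operands of $\theta$ and is tight by induction, while $B_n\le\lambda^k z_{n-k}(\theta,\rho^k)\le\lambda^k$. By (5), $z_n(\theta,\rho)=A_n$ for all large $n$.

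Now let $r_0,r_1,\ldots$ be the rewards on $\rho$. Iterating (4) and evaluating at $o$ gives

$$z_n(\varphi,\rho)=\sum_{t<n}\lambda^tr_t+\lambda^n/2.$$

By tightness, there is an $n$ for which $\sum_{t\ge n}\lambda^tr_t$ equals $0$ or $\lambda^n$. Since $0\le r_t\le1-\lambda$, the rewards from time $n$ on are all $0$ or all $1-\lambda$. Apply this to a word that reaches the given component and then takes each of its internal transitions infinitely often. ∎

## References

[1] R. Alur, O. Bastani, K. Jothimurugan, M. Perez, F. Somenzi, A. Trivedi. Policy synthesis and reinforcement learning for discounted LTL. *CAV*, 2023. arXiv:2305.17115.

[2] S. Almagor, U. Boker, O. Kupferman. Discounting in LTL. *TACAS*, 2014. arXiv:1406.4249.

[3] F. Bacchus, F. Kabanza. Using temporal logics to express search control knowledge for planning. *Artificial Intelligence* 116, 2000.

[4] U. Boker, T. A. Henzinger. Exact and approximate determinization of discounted-sum automata. *Logical Methods in Computer Science* 10(1:10), 2014.

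[5] A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *Journal of the ACM* 28(1), 1981.

[6] J. Esparza, J. Křetínský. From LTL to deterministic automata: a Safraless compositional approach. *CAV*, 2014.

[7] O. Kupferman, M. Y. Vardi. From linear time to branching time. *ACM Transactions on Computational Logic* 6(2), 2005.

[8] H. W. Lenstra, Jr. Finding small degree factors of lacunary polynomials. In *Number Theory in Progress*, vol. 1, de Gruyter, 1999.

[9] M. L. Puterman. *Markov Decision Processes: Discrete Stochastic Dynamic Programming*. Wiley, 1994.
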